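\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\CA{\mathcal A}
\def\CC{\mathcal C}
\def\CD{\mathcal D}
\def\CI{\mathcal I}
\def\CO{\mathcal O}
\def\al{\alpha}
\def\si{\sigma}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\D{\partial}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\title[Irreducible varieties with normal crossings]{Dual complexes and irreducible projective varieties with normal crossings}
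\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely-presented group is the fundamental group of an irreducible rational projective surface whose only singularities are normal crossings. This answers a question of Simpson. More generally, every finite $\Delta$-complex of dimension at most $n$ is the dual complex of a normal crossing divisor with rational strata in a smooth rational projective $(n+1)$-fold, which solves a problem of Koll\'ar.
\end{abstract}

\maketitle

\section{Introduction}

Fundamental groups of smooth complex-projective varieties form a very special class, see \cite{ABC}. This changes once singularities are allowed: In response to a question of Toledo, Simpson \cite[Theorem 12.1]{Simpson} realized an arbitrary finitely-presented group by an irreducible projective variety. He then asked \cite[Question 12.2]{Simpson}:

\begin{question}\label{ques:simpson}
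Given a finitely-presented group $G$, can one find an irreducible complex-projective variety $W$ with $\pi_1(W)\cong G$ and no singularities other than normal crossings?
\end{question}

Two partial answers are known. Kapovich and Koll\'ar \cite{KK} realized $G$ by a reducible surface with simple normal crossings. Using hyperbolic geometry, Kapovich \cite{Kapovich} realized $G$ by an irreducible surface which has Whitney umbrellas in addition to normal crossings. He avoided the umbrellas for fundamental groups of compact hyperbolic 3-manifolds with convex boundary.

We prove that the answer is positive for all groups. Below, $T(G)$ is Delzant's invariant \cite{Delzant}: the minimum, over finite presentations of $G$, of $\sum_\rho \max(|\rho|-2,0)$, where $\rho$ runs through the relators and $|\rho|$ is the length of $\rho$.

\begin{theorem}\label{thm:main}
Every finitely-presented group $G$ is the fundamental group of an irreducible complex-projective surface $W$ with normal crossings and simply-connected normalization. Moreover, any one of the following can be arranged:

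1. $W$ is rational and is a divisor in a smooth rational projective 3-fold.

2. $W$ has ample canonical bundle and is a divisor in a smooth projective 3-fold.

3. $W$ has exactly $T(G)$ triple points. This is the least possible number for a surface as in the first sentence.
\end{theorem}

Neither the dimension nor the list of singularities can be reduced further, see Remark \ref{rem:sharp}.

Parts 1 and 2 are special cases of a theorem about the dual complex $\CD(W)$, whose definition we recall in \S\ref{sec:prelim}. Koll\'ar \cite[Theorem 1]{Kollar} proved that every finite {\em simplicial} complex of dimension $\le n$ is the dual complex of a simple normal crossing divisor in a smooth projective $(n+1)$-fold. The dual complex of an irreducible variety has a single vertex, so for Question \ref{ques:simpson} one needs $\Delta$-complexes instead. Their realization is posed as an open problem in \cite[(5.2)]{Kollar}, where it is described as the optimal answer in the direction proposed by Simpson. We solve this problem, retaining the sharp dimension bound and both alternatives of Koll\'ar's theorem.

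\begin{theorem}\label{thm:complex}
Let $n\ge 2$ and let $\CC$ be a finite $\Delta$-complex of dimension $\le n$. Then there are a smooth projective variety $Y$ of dimension $n+1$ and a normal crossing divisor $W\subset Y$ with $\CD(W)\cong \CC$, such that the components of the normalization of $W$ are simply-connected. If $\CC$ is connected, then $\pi_1(W)\cong \pi_1(|\CC|)$. Either one of the following can be arranged:

1. $Y$ and all strata of $W$ are rational.

2. $K_Y+W$ is ample.
\end{theorem}

\begin{cor}\label{cor:homotopy}
For $n\ge 2$, every finite connected simplicial complex of dimension $\le n$ is homotopy-equivalent to the dual complex of an irreducible rational projective $n$-fold with normal crossings.
\end{cor}

The main tool is a criterion for compactifying a normal crossing divisor without creating worse singularities. Each stratum $S$ of a normal crossing variety carries a free action of a finite {\em monodromy group} $G_S$, which records how the local branches are permuted along it. The dual complex is a $\Delta$-complex exactly when all these groups are trivial.

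\begin{theorem}\label{thm:compact}
Let $Y_0$ be a smooth irreducible projective variety, $U\subset Y_0$ a dense open subset and $W_0\subset U$ a normal crossing divisor. The following are equivalent:

a. There is a birational morphism $Y\to Y_0$ from a smooth projective variety, which is an isomorphism over $U$, such that the closure $W$ of $W_0$ in $Y$ has normal crossings.

b. For each stratum $S$ of $W_0$, the covering $S\to S/G_S$ is birational to an unramified covering of a smooth projective variety.

When these conditions hold, $Y$ can be chosen so that every stratum of $W$ meets $U$. Then $\CD(W)\cong \CD(W_0)$.
\end{theorem}

\begin{remark}
That monodromy prevents the removal of a Whitney umbrella was observed by Koll\'ar \cite{Kollar-semi}; this is the idea of (a)$\Rightarrow$(b). Resolutions preserving simple normal crossings go back to Szab\'o \cite{Szabo}. Resolutions preserving all normal crossings, at the price of extra singularities or stack structure, are developed in \cite{BM, BBR, BB, AT, Wlodarczyk}. Two ideas in our proof already appear in \cite{BM, BBR}: treating the strata in order of decreasing number of branches, and blowing up so as to rescale the normal coordinates until the equation splits. Theorem \ref{thm:compact} is closely related to the splitting results of \cite{BBR, BB}, but we do not use them. Since we need neither smooth centers nor control of the exceptional divisor, a short direct argument suffices.
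\end{remark}

When monodromy is present, $\CD(W)$ is a {\em symmetric} $\Delta$-complex, i.e., its simplices may be folded by symmetries. Theorem \ref{thm:compact} also yields the complete list of dual complexes in this generality.

\begin{theorem}\label{thm:symmetric}
Let $n\ge 1$. A finite symmetric $\Delta$-complex is the dual complex of an $n$-dimensional projective normal crossing variety if and only if it has dimension $\le n$ and none of its $n$-simplices has a nontrivial symmetry. The variety can then be taken to be a divisor in a smooth projective variety.
\end{theorem}

We begin, in \S\ref{sec:surfaces}, with a short proof of Part 3 of Theorem \ref{thm:main}, which already answers Question \ref{ques:simpson}. The point is to build the singular curve first and only then to choose a smooth surface to be glued along it. In \S\ref{sec:affine} we use the same order of construction in all dimensions, starting from the smallest strata. We are free to discard closed subsets there, and generic projections keep all strata rational. The outcome is a divisor with dual complex $\CC$ in an open subset of $\C^{n+1}$. Theorem \ref{thm:compact}, proven in \S\ref{sec:stratum} and \S\ref{sec:compact}, makes this divisor projective. The remaining theorems are deduced in the last two sections.

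\section{Preliminaries}\label{sec:prelim}

Varieties are reduced, possibly reducible, and defined over $\C$. We use Hironaka's resolution of singularities \cite{Hironaka}, both abstract and embedded, with centers lying over the singular locus. We also use that $\pi_1$ is a birational invariant of smooth projective varieties.

\medskip
{\bf Normal crossings.} A variety $W$ of pure dimension $n$ has {\em normal crossings with $r$ branches} at $w$ if
$$
\widehat\CO_{W,w}\cong \C[[x_1,\dots,x_{n+1}]]/(x_1\cdots x_r).
$$
By Artin approximation \cite[Corollary 2.6]{Artin}, the same description then holds in an \'etale, and hence in an analytic, neighborhood of $w$. In particular, normal crossing points form a Zariski open set. Comparing coefficients of monomials, one sees that functions on the branches which agree on pairwise intersections glue to a function on their union.

\medskip
{\bf Dual complexes.} Following \cite{CGP}, a finite {\em symmetric $\Delta$-complex} is a contravariant functor $\CC$ from nonempty finite sets and injections to finite sets, with $\CC(J)=\emptyset$ for large $J$. Elements of $\CC(J)$ are {\em simplices} of dimension $|J|-1$, with vertices labeled by $J$. Gluing them along the face maps gives the space $|\CC|$. A {\em cell} is a simplex up to relabeling. A {\em symmetry} of a simplex is an element of its stabilizer in the symmetric group $\Sym(J)$.

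If all symmetries are trivial, we call $\CC$ a {\em $\Delta$-complex}. These are the unordered $\Delta$-complexes of \cite[p.~534]{Hatcher}. They include ordered $\Delta$-complexes, as well as complexes of group presentations whose relators all have length 3.

Let $W$ be a normal crossing variety of dimension $n$ and $\nu: W^\nu\to W$ its normalization. Set
$$
W_J:=\{(w_j)\in (W^\nu)^J: \text{the $w_j$ are distinct and have the same image in } W\}.
$$
Thus, a point of $W_J$ is a point of $W$ together with an injection of $J$ into the set of branches at that point. The local model shows that $W_J$ is smooth of dimension $n+1-|J|$ and finite over $W$. Connected components of the varieties $W_J$ are the {\em strata} of $W$, and the {\em dual complex} is given by
$$
\CD(W)(J):=\pi_0(W_J).
$$
We say that a stratum {\em meets} a subset if its image in $W$ does. The group $\Sym(J)$ acts freely on $W_J$. The stabilizer $G_S$ of a stratum $S$ is its {\em monodromy group}; the quotient $S/G_S$ is birational to the image of $S$ in $W$.

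\medskip
{\bf Fundamental groups.} Let $\Pi(\CC)$ be the following groupoid. Its objects are the vertices of $\CC$. It has a generator $g_e$ for each oriented edge $e\in \CC(\{0,1\})$. The relations are $g_eg_{\bar e}=1$, where $\bar e$ is the reversed edge, and $g_{e_{01}}g_{e_{12}}g_{e_{20}}=1$ for each element of $\CC(\{0,1,2\})$ with oriented edges $e_{ij}$. For a $\Delta$-complex this is the edge-path groupoid of $|\CC|$. The next lemma is a standard descent argument.

\begin{lemma}\label{lem:pi1}
Let $W$ be a connected normal crossing variety such that all components of $W^\nu$ are simply-connected. Then $\pi_1(W)$ is a vertex group of $\Pi(\CD(W))$. In particular, if $\CD(W)$ is a $\Delta$-complex, then $\pi_1(W)\cong\pi_1(|\CD(W)|)$.
\end{lemma}
\begin{proof}
A covering space of $W$ gives a covering space of $W^\nu$ together with an isomorphism between its two pull-backs to $W_{\{0,1\}}$. This isomorphism is inverted by the transposition of $0$ and $1$, and it satisfies the cocycle condition on $W_{\{0,1,2\}}$. Conversely, such data define a covering of $W$. Indeed, near a point with $r$ branches the covering is trivial on each branch, the gluing maps are constant on the pairwise intersections, and the two conditions say that they identify the $r$ fibers consistently.

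By our assumption, a covering of $W^\nu$ amounts to a set for each vertex of $\CD(W)$. The gluing isomorphism then amounts to a bijection for each component of $W_{\{0,1\}}$. Hence, the category of coverings of $W$ is equivalent, compatibly with fibers, to the category of $\Pi(\CD(W))$-sets.
\end{proof}

\section{Surfaces with few triple points}\label{sec:surfaces}

In this section we prove Part 3 of Theorem \ref{thm:main}. Gluing a smooth surface to itself along a nodal curve is a familiar source of examples, see \cite{Kollar-two, FPR}. In particular, Soukhanov \cite{Soukhanov} used it to obtain an irreducible surface whose dual complex is the dunce hat.

\medskip
{\bf The lower bound.} Let $W$ be an irreducible normal crossing surface with simply-connected normalization and $t$ triple points. Lemma \ref{lem:pi1} gives a presentation of $\pi_1(W)$ with relators of lengths 2 and 3. Modulo those of length 2, the six labelings of a triple point give equivalent relators. Therefore, $T(\pi_1(W))\le t$.

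\medskip
{\bf The presentation.} Take a presentation of $G$ realizing $T(G)$. Using new generators, cut each relator of length $\ell>3$ into $\ell-2$ relators of length 3. A relator of length 1, or of length 2 in two different generators, allows us to eliminate a generator without lengthening any relator. After repeating this and discarding trivial relators we obtain
\begin{equation}\label{eq:pres}
G=\langle a_1,\dots,a_m \mid a_1^2,\dots,a_k^2,\ \rho_1,\dots,\rho_t\rangle, \qquad |\rho_i|=3,
\end{equation}
with $t\le T(G)$, and hence $t=T(G)$. If $m=0$ we take $W=\P^2$. Otherwise, let $\CA$ be the set of letters $a_i^{\pm1}$, where $a_i$ is identified with $a_i^{-1}$ for $i\le k$.

\medskip
{\bf The curves.} Choose smooth connected projective curves $E_a$, $a\in\CA$, and a fixed-point-free involution $\iota$ of $E=\coprod E_a$ with $\iota(E_a)=E_{a^{-1}}$. For $a\ne a^{-1}$ we use two projective lines, and for $a=a^{-1}$ an elliptic curve with a translation of order 2. For each relator $\rho_i=abc$ choose points
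$$
p\in E_a,\quad q\in E_b,\quad s\in E_c,
$$
so that the $3t$ chosen points lie in distinct $\iota$-orbits. Let $D$ be the nodal curve obtained from $E$ by making, for each $\rho_i$, the identifications
$$
\iota s\sim p,\qquad \iota p\sim q,\qquad \iota q\sim s.
$$
Let $\Si$ be obtained from $E/\iota$ by identifying, for each $\rho_i$, the images of $p,q,s$, so that the resulting singularity is that of the three coordinate axes in $\C^3$. We have a finite surjection $\kappa: D\to \Si$.

\medskip
{\bf The surface.} Take an ample line bundle $L$ on $\Si$ with $\kappa^*L$ very ample, and embed $D$ in $\P^N$, $N\ge 3$, so that $\CO_D(1)\cong \kappa^*L$. By \cite[Theorem 7]{AK}, a nodal curve in a smooth projective variety of dimension $\ge 3$ is contained in a smooth hypersurface section of high degree. Hence, $D$ lies on a smooth complete intersection surface $X\subset \P^N$. This surface is connected and simply-connected by the Lefschetz theorem.

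Let $W$ be the push-out of $X\supset D\to \Si$, so that $\CO_W=\CO_X\times_{\CO_D}\CO_\Si$. By \cite[Th\'eor\`eme 5.4]{Ferrand}, the push-out of a projective variety along a finite map from a closed subvariety to a projective variety exists as a scheme. The map $X\to W$ is finite, surjective, and an isomorphism over $W\setminus \Si$. Thus, $W$ is of finite type (by the Artin--Tate lemma), complete and irreducible, with normalization $X$. The line bundles $\CO_X(1)$ and $L$ agree on $D$, so they patch to a line bundle on $W$, see \cite[Th\'eor\`eme 2.2]{Ferrand}. It is ample since its pull-back to $X$ is ample. Therefore, $W$ is projective.

Over a smooth point of $\Si$ there are two smooth points of $D$, at which $\kappa$ is \'etale. At such a point $W$ has normal crossings with two branches. At a singular point of $\Si$, let $x,y,z$ be the coordinates of the three axes. Three nodes of $D$ lie over this point. The pull-backs of $(z,x)$, $(x,y)$, $(y,z)$ extend to coordinates on $X$ at the respective nodes, in which $D$ is the union of the two axes. The completed local ring of $W$ thus consists of triples of power series in $(z,x)$, $(x,y)$, $(y,z)$ agreeing on the common axes. This ring is $\C[[x,y,z]]/(xyz)$. So $W$ has normal crossings and exactly $t$ triple points.

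Lastly, $u\mapsto (u,\iota u)$ identifies $E$ with $W_{\{0,1\}}$. Oriented edges of $\CD(W)$ therefore correspond to letters in $\CA$, and reversal corresponds to inversion. At the triple point of the relator $abc$, label the branches through the nodes $p,q,s$ by $0,1,2$. The ordered pairs $01, 12, 20$ are then the points $p\in E_a$, $q\in E_b$, $s\in E_c$, which gives the relation $abc=1$. By Lemma \ref{lem:pi1}, $\pi_1(W)$ has the presentation \eqref{eq:pres}. Part 3 of Theorem \ref{thm:main} follows. \qed

\begin{remark}\label{rem:sharp}
Surfaces cannot be replaced with curves, whose fundamental groups are free products of surface groups and free groups. Triple points cannot be avoided in any dimension. Indeed, suppose that an irreducible normal crossing variety $W$ is singular and has at most two branches at each point. Gluing two copies of $W^\nu$ crosswise gives a connected double cover of $W$. The group $\Z/3*\Z/3$, however, has no subgroup of index 2. Nor is it the fundamental group of a smooth projective variety, since it has a finite index free subgroup of odd rank.
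\end{remark}

\section{Complexes of affine varieties}\label{sec:affine}

The goal of this section is

\begin{proposition}\label{prop:affine}
Let $\CC$ be a finite $\Delta$-complex of dimension $\le n$. There are a Zariski open set $U\subset \C^{n+1}$ and a normal crossing divisor $W_0\subset U$ with rational strata, such that $\CD(W_0)\cong\CC$.
\end{proposition}

{\bf The category of cells.} Represent each cell of $\CC$ by one simplex $\si$, with label set $V(\si)$ of cardinality $|\si|$. Add the empty cell $\emptyset$, a face of every cell. A morphism $\si\to\tau$ is an injection $V(\si)\to V(\tau)$ under which $\tau$ restricts to $\si$. Since there are no nontrivial symmetries, each subset $I\subset V(\tau)$ is the image of exactly one morphism, denoted $\tau_I\to\tau$. Different subsets $I$ may give the same cell $\tau_I$. A set $P$ of cells is {\em open} if $\si\in P$ and $\si\to \tau$ imply $\tau\in P$.

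\begin{definition}
A {\em model} on an open set $P$ is a contravariant functor which assigns to $\si\in P$ a smooth irreducible affine variety $X_\si$ of dimension $n+1-|\si|$, and to $\al:\si\to\tau$ a finite morphism $\al^*:X_\tau\to X_\si$ with everywhere injective differential. Let $\D X_\si$ be the union of the images of $\al^*$ for non-identity $\al:\si\to\tau$, and set $X_\si^\circ:=X_\si\setminus \D X_\si$. We require:

M1. For each $\si\in P$ the map $\coprod_{\al:\si\to\tau} X_\tau^\circ\to X_\si$ is bijective.

M2. Let $y\in X_\tau^\circ$ and $\tau_I\in P$, and write $y_I$ for the image of $y$ in $X_{\tau_I}$. Then the germs $(X_{\tau_{I\cup j}},y_{I\cup j})$, $j\in V(\tau)\setminus I$, map to hypersurfaces in $(X_{\tau_I},y_I)$ with linearly independent conormal vectors.
\end{definition}

By M1, the preimages of $y_I$ under all the maps $\al^*$ are precisely the points $y_{I'}$, $I'\supset I$, and these points are distinct. Since the maps are finite, M2 shows that $\D X_{\tau_I}$ is a normal crossing divisor whose branches at $y_I$ are indexed by $V(\tau)\setminus I$. By a dimension count, the branches indexed by $I'\setminus I$ intersect in the germ $(X_{\tau_{I'}},y_{I'})$.

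Suppose, in particular, that $P$ consists of all cells, and set $W_0:=\D X_\emptyset$. A point of $(W_0)_J$ is then a point $y$ of some $X_\tau^\circ$ together with an injection $\phi:J\to V(\tau)$. By M1, this is the same as a simplex $\phi^*\tau\in\CC(J)$ together with the point $y_{\phi(J)}$ of the variety assigned to its cell. Hence, $\CD(W_0)\cong \CC$ and the strata of $W_0$ are the $X_\si$, $\si\ne\emptyset$. To prove Proposition \ref{prop:affine} it therefore suffices to find a model on all cells in which each $X_\si$ is open in an affine space.

\medskip
{\bf Gluing.} Given a model on $P$, let $R(P):=\varprojlim_{\si\in P} \CO(X_\si)$ be the ring of compatible families of regular functions, and let $Z_P:=\Spec R(P)$.

\begin{lemma}\label{lem:glue}
1. $Z_P$ is an affine variety, the maps $X_\si\to Z_P$ are finite, and $\coprod_{\si\in P} X_\si^\circ\to Z_P$ is bijective.

2. Suppose that $P$ is the set of all nonempty cells. Then for $y\in X_\tau^\circ$ there is an isomorphism
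$$
\widehat\CO_{Z_P,y}\cong \C[[x_j\ (j\in V(\tau)),\ z_1,\dots,z_{n+1-|\tau|}]]\big/\big(\textstyle\prod_j x_j\big)
$$
under which each formal germ $(X_{\tau_I},y_I)$, $I\ne\emptyset$, maps isomorphically onto $\{x_j=0,\ j\in I\}$.
\end{lemma}
\begin{proof}
1. We argue by induction on $P$, the empty case being trivial. Let $\si\in P$ have the least dimension, so that $Q=P\setminus\{\si\}$ is open. Since $\D X_\si$ has normal crossings, a compatible family on $Q$ glues to a regular function on $\D X_\si$. Thus,
$$
R(P)=R(Q)\times_{\CO(\D X_\si)}\CO(X_\si).
$$
As $X_\si$ is affine, $R(P)\to R(Q)$ is surjective. Its kernel is the ideal of $\D X_\si$ in $\CO(X_\si)$, so $Z_P\setminus Z_Q\cong X_\si^\circ$. The $R(Q)$-module $\CO(\D X_\si)$ is finite, since it embeds in a finite sum of modules $\CO(X_\tau)$, $\tau\in Q$. It follows that $R(Q)\times \CO(X_\si)$ is a finite $R(P)$-module. By the Artin--Tate lemma, the reduced ring $R(P)$ is finitely generated.

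2. The ring $R(P)$ is the kernel of a map of finite $R(P)$-modules
$$
\prod_\si \CO(X_\si)\longrightarrow \prod_{\si\to\si'}\CO(X_{\si'}).
$$
The points of $\coprod X_\si$ over $y$ are the $y_I$. By exactness of completion,
$$
\widehat\CO_{Z_P,y}=\varprojlim_{\emptyset\ne I\subset V} A_I,\qquad A_I:=\widehat\CO_{X_{\tau_I},y_I},\quad V:=V(\tau).
$$
The claim is clear if $|V|=1$, so assume $|V|\ge 2$. As in Part 1, a compatible family given on a collection of subsets closed under enlargement extends, one subset at a time, to all nonempty $I$. Extend in this way a coordinate system $z$ of $A_V$. For $j\in V$, set $x_j=0$ in $A_I$ whenever $j\in I$, let $x_j\in A_{V\setminus j}$ generate the kernel of $A_{V\setminus j}\to A_V$, and extend.

If $j\notin I$, then $x_j\in A_I$ vanishes on the hypersurface given by $I\cup j$. Its differential is nonzero, because this is so for its image in $A_{V\setminus j}$. Hence, $x_j$ is an equation of that hypersurface. By M2, the elements $z$ and $x_j$, $j\notin I$, are coordinates in $A_I$. We have identified the diagram $(A_I)$ with the diagram of coordinate subspaces of $\{\prod x_j=0\}$, and the claim follows.
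\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
Suppose that we have a model on an open set $P$, possibly empty, whose varieties are open in affine spaces. Let $\si$ be a cell of the largest dimension outside $P$ and set $d:=n+1-|\si|$. We will shrink the model and extend it to $P\cup\{\si\}$. If $\si$ is not a proper face of any cell, take $X_\si=\C^d$.

Otherwise, consider the link of $\si$, i.e., the $\Delta$-complex
$$
\Lk(\si)(J)=\{c\in \CC(V(\si)\sqcup J): c \text{ restricts to }\si\}.
$$
Its nonempty cells are the non-identity morphisms $\al:\si\to\tau$. The rule $\al\mapsto X_\tau$ is a model on them, with $n$ replaced by $d-1$. By Lemma \ref{lem:glue}, it glues to an affine normal crossing variety $B$ of dimension $d-1$. Pull-back of compatible families gives a finite morphism $\pi:B\to Z_P$. Choose a finite set $F\subset Z_P$ meeting every $X_\tau^\circ$, $\tau\in P$, and put $F':=\pi^{-1}(F)$.

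Embed $B$ as a closed subvariety of $\C^M$, $M>d$, and let $g:B\to\C^d$ be a general linear projection. Its center has codimension $d$ in the hyperplane at infinity. It therefore misses the points at infinity of $B$, the directions of chords of $B$ through points of $F'$, and the directions of Zariski tangent vectors at points of $F'$: all these sets have dimension $\le d-1$. Thus, $g$ is finite, and its scheme-theoretic fiber through each $p\in F'$ is the reduced point $p$. By Nakayama's lemma, there is a principal open neighborhood $N\subset\C^d$ of $g(F')$ such that $g^{-1}(N)\to N$ is a closed embedding.

The closed set $\pi(B\setminus g^{-1}(N))$ misses $F$. Choose $h\in R(P)$ which vanishes on this set and at no point of $F$. Replace each $X_\tau$ by its nonempty open subset $\{h\neq 0\}$. These subsets are preimages of each other under the maps $\al^*$, so we still have a model on $P$. The variety $B$ gets replaced by $B_h=\{\pi^*h\ne 0\}\subset g^{-1}(N)$. Extend the restriction of $\pi^*h$ to $g^{-1}(N)$ to a function $\tilde h\in\CO(N)$, and define
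$$
X_\si:=\{\tilde h\neq 0\}\subset N.
$$
Then $g$ embeds $B_h$ as a closed hypersurface in $X_\si$. For a non-identity morphism $\al:\si\to\tau$, let $\al^*$ be the composition $X_\tau\to B_h\to X_\si$, where the first map is the one belonging to the cell $\al$ of the link.

Part 1 of Lemma \ref{lem:glue} shows that these maps are finite and satisfy M1. By Part 2, their differentials are injective, and the scheme-theoretic intersection of the $r$ branches of $B_h$ at any point is smooth of codimension $r$ in $X_\si$. This is M2. After finitely many steps we reach the empty cell, and the proposition follows.
\end{proof}

\section{Normal crossings along a stratum}\label{sec:stratum}

Let $Z$ be a smooth subvariety of codimension $r$ in a smooth variety. We say that a divisor $W$ {\em crosses normally along $Z$} at $z\in Z$ if it has normal crossings at $z$ with exactly $r$ branches, whose intersection is the germ of $Z$. In this section we spread this property from a dense open subset of $Z$ to all of $Z$. We first show that it passes to limit points as long as the tangent cone does not degenerate.

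\begin{lemma}\label{lem:factor}
Let $\Om$ be a polydisk, $\CO(\Om)$ its ring of holomorphic functions, and $f\in\CO(\Om)[[x_1,\dots,x_r]]$ a series with $f\equiv x_1\cdots x_r \bmod (x)^{r+1}$. Suppose that for a dense set of $u\in\Om$ the series $f(u,\cdot)$ is a product of $r$ non-units in $\C[[x]]$. Then $f=p_1\cdots p_r$ in $\CO(\Om)[[x]]$, with $p_i\equiv x_i \bmod (x)^2$.
\end{lemma}
\begin{proof}
Suppose that we have such a factorization modulo $(x)^{r+m}$; for $m=1$ this is the hypothesis. Taking the factors as new variables, write
$$
f=x_1\cdots x_r+e+\text{higher terms},
$$
where $e$ is homogeneous of degree $r+m$ in $x$. Let $\mathfrak m\subset\C[x]$ be the ideal generated by the $r$ monomials $\prod_{j\ne i}x_j$.

Fix $u$ in the dense set. Then $f(u,\cdot)=q_1\cdots q_r$ and, comparing lowest terms, we may assume that $q_i\equiv x_i\bmod (x)^2$. The ideal $\mathfrak j$ generated by the products $\prod_{j\neq i}q_j$ contains $f(u,\cdot)$ and its partial derivatives. Hence, it contains
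$$
\sum_i x_i\frac{\D f}{\D x_i}-rf=m\,e(u,\cdot)+\text{higher terms}.
$$
Since the $q_i$ are coordinates with linear parts $x_i$, the lowest homogeneous part of any element of $\mathfrak j$ lies in $\mathfrak m$. So $e(u,\cdot)\in\mathfrak m$.

By density, the coefficients in $e$ of the monomials outside $\mathfrak m$ vanish identically. Thus, $e=\sum_i h_i\prod_{j\ne i}x_j$, where $h_i\in\CO(\Om)[x]$ is homogeneous of degree $m+1$. Then $f\equiv\prod_i(x_i+h_i)\bmod (x)^{r+m+1}$. The successive corrections converge $(x)$-adically.
\end{proof}

\begin{proposition}\label{prop:blowup}
Let $Y$ be a smooth variety, $W\subset Y$ a reduced divisor, and $Z\subset Y$ a smooth irreducible closed subvariety of codimension $r$. Suppose that $W$ crosses normally along $Z$ at all points of a dense open set $Z_0\subset Z$. Suppose also that there is a connected finite \'etale Galois cover $\tilde Z\to Z$ which trivializes the $r$-sheeted covering of $Z_0$ formed by the branches of $W$.

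Then there is an ideal $\mathfrak b\subset\CO_Y$, with zero set contained in $Z\setminus Z_0$, whose blow-up is smooth along the strict transform $Z'\cong Z$, and such that the strict transform $W'$ crosses normally along $Z'$ at every point of $Z'$.
\end{proposition}
\begin{proof}
{\bf Definition of the ideal.} Let $\CI$ be the ideal of $Z$. On $\tilde Z$, the conormal lines of the $r$ branches determine saturated rank one subsheaves $M_1,\dots,M_r$ of the pull-back of $\CI/\CI^2$. They are reflexive, hence invertible. Let $\ell_i$ be a local generator of $M_i$, and let $\delta$ be the determinant of $\ell_1,\dots,\ell_r$ in a local frame.

A local equation $f$ of $W$ lies in $\CI^r$, since this holds along $Z_0$ and $Z$ is smooth. Its class in $\CI^r/\CI^{r+1}$, pulled back to $\tilde Z$, equals $c\,\ell_1\cdots\ell_r$ for a nonzero rational function $c$. Since $M_i$ is saturated, the coefficients of $\ell_i$ have no common factor. By Gauss' lemma, $c$ is regular. Both $c$ and $\delta$ are well-defined up to units and are invertible over $Z_0$.

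The Galois group permutes the $M_i$. Therefore, the sheaf $\sum M_i$ and the divisor of $c\delta$ descend to a subsheaf $M\subset \CI/\CI^2$ and an effective divisor on $Z$ disjoint from $Z_0$. Let $\mathfrak a\subset\CI$ be the preimage of $M$, and let $\mathfrak t\subset \CO_Y$ be the ideal of that divisor, regarded as a subscheme of $Y$. Set
$$
\mathfrak b:=\mathfrak a+\mathfrak t^{k},\qquad k:=r+2.
$$
Since $\CI^2\subset\mathfrak a\subset\mathfrak t$, the ideals $\mathfrak b$ and $\mathfrak t$ have the same zero set.

\medskip
{\bf The blow-up.} Near any point of $Z$ choose analytic coordinates $(u,y)$ with $\CI=(y_1,\dots,y_r)$, and choose a sheet of $\tilde Z$. Represent $\ell_i$ by a function $x_i$ linear in $y$, so that $x=\La(u)y$ and $\det\La=\delta$. Put $t:=c(u)\delta(u)$ and $\La':=c\cdot\operatorname{adj}\La$. Then $ty=\La'x$ and $\mathfrak t=(t,y)$. Hence,
$$
\mathfrak b=(x)+(y)^2+(t^k),\qquad f\equiv c\,x_1\cdots x_r \bmod (y)^{r+1}.
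$$
The chart of the blow-up on which $t^k$ generates $\mathfrak b$ is the closure of the graph, over $\{t\ne0\}$, of the functions $x_i':=x_i/t^k$ and $y_iy_j/t^k$. Over $\{t\neq 0\}$ this graph is given by the equations
$$
y=t^{k-1}\La'x',\qquad y_iy_j/t^k=t^{k-2}(\La'x')_i(\La'x')_j .
$$
Their right-hand sides are holomorphic in $(u,x')$. So the chart is smooth, with coordinates $(u,x')$, and the exceptional divisor in it is $\{t=0\}$. The set $\{x'=0\}$ is a section of the blow-up over $Z$. It is therefore closed, and it equals $Z'$.

\medskip
{\bf The strict transform.} In this chart $(y)\subset t^{k-1}(x')$. Our choice of $k$ gives $(k-1)(r+1)=kr+1$. Thus, for some $g\in(x')^{r+1}$,
$$
f=c\,t^{kr}x_1'\cdots x_r'+t^{kr+1}g=c\,t^{kr}f',\qquad f':=x_1'\cdots x_r'+\delta g.
$$
For $u\in Z_0$ the series $f'(u,\cdot)$ is a product of $r$ non-units, namely, the restrictions of the equations of the branches. By Lemma \ref{lem:factor}, the divisor $\{f'=0\}$ crosses normally along $Z'$ at every point. Each of its branches contains the germ of $Z'$, so none of them lies in $\{t=0\}$. Hence, this divisor coincides with $W'$ near $Z'$.
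\end{proof}

\section{Proof of Theorem \ref{thm:compact}}\label{sec:compact}

Suppose that (a) holds. Each stratum $S$ of $W_0$ is a dense open subset of a stratum of $W$ with the same monodromy group. The latter stratum is smooth and projective, and $G_S$ acts on it freely. This proves (b).

Now assume (b). We consider smooth projective varieties $Y$ with a birational morphism to $Y_0$ which is an isomorphism over $U$. In each of them, $W$ denotes the closure of $W_0$. Call an open set $V$ with $U\subset V\subset Y$ {\em admissible} if $W\cap V$ has normal crossings and all its strata meet $U$. Strata are irreducible, so in this case the strata of $W\cap V$ correspond bijectively to those of $W_0$ and contain them as dense open subsets. In particular, $\CD(W\cap V)\cong\CD(W_0)$.

We start with $Y=Y_0$, $V=U$. By modifying $Y$ outside $V$ and enlarging $V$, we will make the strata of $W\cap V$ complete, one at a time, in order of increasing dimension. A complete stratum is unchanged by these operations. Once all strata are complete, $W\cap V$ is closed in $Y$, so $W\subset V$ and the theorem is proven.

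Let, then, $S$ be a component of $(W\cap V)_J$, $|J|=r$, and suppose that all strata of smaller dimension are complete. The set $L\subset V$ of points where $W$ has more than $r$ branches is the union of their images, so $L$ is closed in $Y$. Let $\bar Z$ be the closure in $Y$ of the image of $S$, and put
$$
Z:=\bar Z\setminus L,\qquad Z_0:=Z\cap V.
$$
Then $Z_0$ is smooth and dense in $Z$, and $W$ crosses normally along it. Since $L\subset V$, the set $Z\setminus Z_0=\bar Z\setminus V$ is closed in $Y$. Consequently, any blow-up of $Y\setminus L$ with center lying over $Z\setminus Z_0$ extends to a blow-up of $Y$ which is an isomorphism over $V$. We retain the notation $Y,W,Z$ after each such modification, always taking strict transforms.

\medskip
{\bf Step 1.} By embedded resolution of $Z\subset Y\setminus L$, we make $Z$ smooth.

\medskip
{\bf Step 2.} Now $Z$ is an open subset of a smooth projective variety birational to $S/G_S$. By (b) and birational invariance of $\pi_1$, the normalization $\tilde Z$ of $Z$ in the function field of $S$ is a finite \'etale Galois cover of $Z$. Over $Z_0$ it coincides with $S$, on which the branches are labeled by $J$. So Proposition \ref{prop:blowup} applies to $Z\subset Y\setminus L$. Blow up the ideal which it provides. The resulting projective variety is smooth along $V\cup Z$; resolve its singularities without changing the smooth locus. Then $Y$ is smooth again, and $W$ crosses normally along $Z$ at every point of $Z$.

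\medskip
{\bf Step 3.} Let $N\subset Y$ be the complement of the closed set of points where $W$ fails to have normal crossings. Thus, $N\supset V\cup Z$. Remove from $N$ the images of those strata of $W\cap N$ which do not meet $U$. These images are closed in $N$, so we are left with an open set $V^+$.

A stratum which meets $V$ also meets $U$, because $V$ is admissible. A stratum which meets $Z$ also meets $Z_0\subset V$, because every intersection of branches at a point of $Z$ contains the germ of $Z$. Hence, $V^+\supset V\cup Z$ and $V^+$ is admissible. The closure of $Z$ in $Y$ lies in $Z\cup L\subset V^+$. Therefore, the stratum of $W\cap V^+$ containing $S$ is finite over a projective variety, and so it is complete. Theorem \ref{thm:compact} follows. \qed

\section{Complexes with symmetries}

In this section we prove Theorem \ref{thm:symmetric}. Its conditions are necessary: If $\dim W=n$, then $W_J$ is empty for $|J|>n+1$, and for $|J|=n+1$ it is a finite set on which $\Sym(J)$ acts freely.

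For the converse we use Herwig's theorem \cite{Herwig}: Every finite structure $A$ in a finite relational language is an induced substructure of a finite structure $B$, such that each isomorphism between substructures of $A$ extends to an automorphism of $B$. We write $\Inj(J,B)$ for the set of injections $J\to B$.

\begin{lemma}\label{lem:herwig}
For every finite symmetric $\Delta$-complex $\CC$ there is a finite group $\Ga$ acting on a finite set $B$, such that $\CC$ is a subcomplex of $J\mapsto \Inj(J,B)/\Ga$.
\end{lemma}
\begin{proof}
Represent each cell by a simplex $\tau$, and let $A$ be the disjoint union of the label sets $V(\tau)$. For each $p\ge0$ and $c\in\CC(\{0,\dots,p\})$, define a $(p+1)$-ary relation $R_c$ on $A$: It consists of the injective tuples $\phi$ with values in a single $V(\tau)$ such that $\phi^*\tau=c$. These relations are nonempty and pairwise disjoint. If $\phi,\phi'\in R_c$, then $\phi'\circ\phi^{-1}$ is an isomorphism of substructures, since $c$ determines its faces.

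Take $B$ from Herwig's theorem and let $\Ga$ be its automorphism group. Each $R_c$ lies in a single $\Ga$-orbit. Different simplices $c$ give different orbits, since $\Ga$ preserves the relations and $A$ is an induced substructure. Sending $c$ to its orbit gives the required embedding.
\end{proof}

Let $\CC$ satisfy the conditions of Theorem \ref{thm:symmetric}, and let $\Ga,B$ be as in the lemma. We apply the Godeaux--Serre construction to the projective space $\P$ of the representation $\C^B\oplus\C[\Ga]^{n+2}$. A nontrivial element of $\Ga$ is not scalar on $\C[\Ga]$, so $\Ga$ acts freely outside a subset of codimension $\ge n+2$ in $\P$. It permutes the coordinates $x_b$, $b\in B$. For $I\subset B$ set $L_I:=\{x_b=0,\ b\in I\}$.

Embed $\P/\Ga$ in a projective space, and let $\tilde Y\subset\P$ be the preimage of a general linear section of dimension $n+1$. Then $\tilde Y$ is a smooth complete intersection on which $\Ga$ acts freely. By Bertini's theorem, it is transversal to every $L_I$. The complete intersection $\tilde Y\cap L_I$ is nonempty and connected for $|I|\le n$, and is finite and nonempty for $|I|=n+1$. The image $W_1$ of $\tilde Y\cap\{\prod x_b=0\}$ in the smooth projective variety $Y_0:=\tilde Y/\Ga$ is thus a normal crossing divisor, with
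$$
(W_1)_J=\Big(\coprod_{\phi\in\Inj(J,B)}\tilde Y\cap L_{\phi(J)}\Big)\Big/\Ga .
$$
Hence, the map $\CD(W_1)(J)\to\Inj(J,B)/\Ga$ is bijective for $|J|\le n$ and surjective for $|J|=n+1$. In the latter case $\Sym(J)$ acts freely on $\CC(J)$, so this map has an equivariant section over $\CC(J)$. We obtain an embedding of $\CC$ in $\CD(W_1)$ as a subcomplex.

Let $U\subset Y_0$ be the complement of the images of the strata not belonging to $\CC$, and set $W_0:=W_1\cap U$. Only faces of a given simplex have strata passing through the image of a general point of its stratum. Therefore, all strata belonging to $\CC$ meet $U$, and $\CD(W_0)\cong\CC$. Each stratum of $W_0$ is open in a projective stratum of $W_1$ on which its monodromy group acts freely. So condition (b) of Theorem \ref{thm:compact} holds, and that theorem gives the required divisor. \qed

\section{Constructing projective varieties}

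\begin{proof}[Proof of Theorem \ref{thm:complex}]
1. Take $W_0\subset U\subset\C^{n+1}$ from Proposition \ref{prop:affine}, and let $Y_0=\P^{n+1}$. Since $\CC$ is a $\Delta$-complex, all monodromy groups of $W_0$ are trivial. Theorem \ref{thm:compact} gives a smooth rational projective variety $Y$ and a normal crossing divisor $W\subset Y$ with $\CD(W)\cong\CC$. The strata of $W$ are birational to those of $W_0$. Being smooth, projective and rational, they are simply-connected. (This part of the argument works for all $n\ge 1$.)

2. We modify this pair by Koll\'ar's method \cite[Lemma 14]{Kollar}. Let $p_1,\dots,p_s$ be the points where $W$ has $n+1$ branches. Choose a very ample divisor $H$ so positive that, on the blow-up of $Y$ at these points, the pull-back of $A:=K_Y+W+H$ minus the sum of the exceptional divisors is ample. Let $Y_1\to Y$ be the double cover branched along a general member of $|2H|$. This member is transversal to all strata, so the preimage $W_1$ of $W$ has normal crossings. Each stratum of positive dimension has connected preimage, since the cover is ramified somewhere on it. Each $p_i$ has two preimages $q_i,q_i'$.

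Let $Y_2$ be the blow-up of $Y_1$ at the points $q_i$, with exceptional divisors $E_i$, and let $W_2$ be the strict transform of $W_1$. In the local model, $W_2$ has normal crossings, the strata at $q_i$ disappear, and the other strata are blown up at points. Hence, $\CD(W_2)\cong\CC$. Omitting pull-backs from the notation, we have
$$
K_{Y_2}+W_2\sim A+n\sum E_i-(n+1)\sum E_i=A-\sum E_i .
$$
If we also blow up the $q_i'$, then $A-\sum E_i-\sum E_i'$ is the pull-back of an ample divisor under a finite map, so it is ample. The degree of $A-\sum E_i$ on a positive-dimensional subvariety of $Y_2$ equals the degree of this ample divisor on the strict transform, plus the multiplicities of the subvariety at the $q_i'$. By the Nakai criterion, $K_{Y_2}+W_2$ is ample.

A double cover of a smooth projective variety of dimension $\ge2$, branched along a smooth ample divisor, induces an isomorphism on $\pi_1$, see \cite{Cornalba}. So the components of $W_1^\nu$, and hence those of $W_2^\nu$, are simply-connected.

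In both cases, the assertion about the fundamental group follows from Lemma \ref{lem:pi1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homotopy}]
Let $K$ be the given complex and $T\subset K$ a maximal tree. Identify all vertices of $K$ and, for each edge $e$ of $T$, attach a triangle along the word $eee^{-1}$. We get a $\Delta$-complex $\CC$ of dimension $\le n$ with one vertex. The new triangles form a wedge of dunce hats, which is contractible. Collapsing it gives $|\CC|\simeq K/T\simeq K$. Now apply Part 1 of Theorem \ref{thm:complex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 3 was proven in \S\ref{sec:surfaces}. For the other two parts, add to the presentation \eqref{eq:pres} a generator $e$ and the relator $eee^{-1}$, and replace each relator $a_i^2$ by $a_ia_ie$. All relators now have length 3. The presentation complex $\CC$ is thus a 2-dimensional $\Delta$-complex with one vertex and with fundamental group $G$.

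Apply Theorem \ref{thm:complex} with $n=2$. The surface $W$ is irreducible, since $\CD(W)$ has one vertex, and $\pi_1(W)\cong G$. In the first alternative $W$ and $Y$ are rational. In the second, $K_W=(K_Y+W)|_W$ is ample.
\end{proof}

\begin{remark}
In Theorem \ref{thm:complex} one cannot further require $W$ to be a fiber of a morphism from $Y$ to a smooth curve. Cartwright \cite{Cartwright} proved that a triangulated closed surface of negative Euler characteristic is never the dual complex of a strict semistable degeneration of algebraic surfaces.
\end{remark}

\end{document}
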